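\documentclass[11pt,letterpaper]{amsart}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Negative weight derivations on Jacobian algebras]{A short proof of the non-existence of negative weight derivations on Jacobian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a weighted homogeneous polynomial, for positive integer weights and over a field of characteristic zero, whose Jacobian algebra $A$ has finite dimension. Yau's conjecture, now a theorem of Chen, Liu, Yau and Zuo and of Ma, says that all derivations of $A$ of negative weight vanish. We give a short proof. It inverts the gradient map of $f$ in Puiseux series and compares the lowest exponents on the two sides of the chain rule.
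\end{abstract}
\maketitle

\section{Introduction}
Let $f\in\C\{x_1,\dots,x_n\}$ define an isolated hypersurface singularity $(V,0)$. By a theorem of Mather and Yau \cite{MY}, the number $n$ and the moduli algebra
$$
A(V)=\C\{x_1,\dots,x_n\}\Big/\Big(f,\frac{\partial f}{\partial x_1},\dots,\frac{\partial f}{\partial x_n}\Big)
$$
determine $(V,0)$ up to isomorphism. When $f$ is weighted homogeneous, Euler's identity makes the generator $f$ redundant, so $A(V)$ is the Jacobian algebra of $f$ and is graded by the weights. Yau conjectured that no nonzero derivation of this algebra lowers degrees. Xu and Yau \cite{XY} showed that the conjecture allows one to recognize quasi-homogeneous singularities from the derivations of $A(V)$. For $f$ of degree $d$ with weights $w_1\geq\dots\geq w_n$, it was first established when
\begin{itemize}
\item $n\leq 3$ (\cite{CXY}) or $n=4$ (\cite{Che});
\item $w_1\leq 2w_n$ (\cite{YZ});
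\item $d>w_1^2-w_1+1$ (\cite{CY}).
\end{itemize}

The general case was settled by Chen, Liu, Yau and Zuo \cite[Theorem 1.1]{CLYZ} and, over $\C$, also by Ma \cite{Ma1}. The purpose of this paper is to give a simpler proof of the full statement.

\begin{thm}\label{mthm}
Let $\K$ be a field of characteristic zero, and give the variables of $S=\K[x_1,\dots,x_n]$ positive integer weights. If $f\in S$ is weighted homogeneous and
$$
A=S\Big/\Big(\frac{\partial f}{\partial x_1},\dots,\frac{\partial f}{\partial x_n}\Big)
$$
has finite dimension over $\K$, then every derivation of $A$ of negative weight is zero.
\end{thm}

\begin{rem}
Beyond basic field theory, our proof quotes only the Newton--Puiseux theorem. Both that theorem and Theorem \ref{mthm} fail in positive characteristic; for the latter see \cite[Remark 1.2]{CLYZ}.
\end{rem}

Halperin's conjecture \cite[p.~516]{FHT} makes the same assertion for every positively graded Artinian complete intersection $S/(f_1,\dots,f_n)$. Over $\C$, H.~Chen, Yau and Zuo \cite{CYZ} proved it when all $\deg f_l$ exceed $(n-1)(w_1w_2)^{n-1}$. A recent preprint of Ma \cite{Ma2} proves it in general by reduction to positive characteristic. We show directly that it holds when $\deg f_l\geq w_i$ for all $i$ and $l$ (Proposition \ref{prop:main}). Theorem \ref{mthm} follows, because a Jacobian algebra satisfies this inequality once some quadratic terms have been split off from $f$.

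The proofs in \cite{CLYZ} and \cite{Ma1} also begin with this splitting. In \cite{CLYZ}, a negative weight derivation $D$ with $D(f)=0$ is then excluded by the Koszul complex. If $D(f)\neq0$, a second derivation is extracted from $D(f)$, and estimates for its rescaled flow and for the Jacobian matrix of the inverse flow produce a critical point away from the origin. In \cite{Ma1}, a flow argument is combined with Varchenko's theorem on the $\mu$-constant stratum. We use none of these steps. We solve the equations $f_l(x)=t_l$ in Puiseux series and apply the chain rule
$$
D(x_i)=\sum_{l=1}^n D(f_l)\,\frac{\partial x_i}{\partial t_l}.
$$
If $D$ were nonzero, every term on the right would have larger order than the least of the orders of $D(x_1),\dots,D(x_n)$, which is absurd. Our choice of order was suggested by \cite{Ma2}, as explained in Remark \ref{rem:credit}. No result of \cite{CLYZ}, \cite{Ma1} or \cite{Ma2} is assumed.

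\subsection*{AI disclosure}
The proof and the text were produced by an AI model. They have not been refereed or formally verified.

\section{Preliminaries}
This section fixes notation and collects the standard facts that we need. Throughout, $\K$ has characteristic zero and $S=\K[x_1,\dots,x_n]$ is graded by positive integers $\deg x_i=w_i$. Its part of degree $m$ is $S_m$, and $S_m=0$ for $m<0$. The ideal generated by the partial derivatives of a polynomial $f$ is written $J_f$.

\subsection{Graded quotients and their derivations}\label{sec:lift}
Derivations are $\K$-linear. A derivation of a graded algebra has weight $k$ if it maps the part of degree $m$ into the part of degree $m+k$ for every $m$.

Let $J\subseteq S$ be a graded ideal and $\overline D$ a derivation of $S/J$ of weight $k$. Choose $p_i\in S_{w_i+k}$ representing $\overline D(\overline{x_i})$. Then $D=\sum_i p_i\,\partial/\partial x_i$ is a derivation of $S$ of weight $k$, and the Leibniz rule gives $\overline{D(g)}=\overline D(\overline g)$ for all $g\in S$. In particular $D(J)\subseteq J$. We call $D$ a lift of $\overline D$.

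\subsection{Puiseux series}
The Newton--Puiseux theorem \cite[Corollary 13.15]{Eis} states that if $E$ is an algebraically closed field of characteristic zero, then so is $\bigcup_{N\geq1}E((t^{1/N}))$. Starting from an algebraic closure $F_{n+1}=\overline\K$, put
$$
F_l=\bigcup_{N\geq 1}F_{l+1}((t_l^{1/N}))\qquad\text{for } l=n,n-1,\dots,1.
$$
Then $F=F_1$ is an algebraically closed field containing $\K[t_1,\dots,t_n]$. Its elements are formal sums of terms $c\,t^\alpha=c\,t_1^{\alpha_1}\cdots t_n^{\alpha_n}$ with $c\in\overline\K$ and $\alpha\in\Q^n$.

We order $\Q^n$ lexicographically: $\beta>\alpha$ means that the first nonzero entry of $\beta-\alpha$ is positive. Every nonzero $y\in F$ has a least exponent, denoted by $\ord y$. It is found by taking the lowest power of $t_1$ in $y$, then the lowest power of $t_2$ in the coefficient of that power, and so on. With $\ord 0=\infty$, we have
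$$
\ord(yz)=\ord y+\ord z,\qquad \ord(y+z)\geq\min\{\ord y,\ord z\}.
$$
Termwise differentiation defines derivations $\partial/\partial t_l$ of $F$. If $e_l$ is the $l$-th standard basis vector of $\Q^n$, then
\begin{equation}\label{eq:diff}
\ord\frac{\partial y}{\partial t_l}\geq \ord y-e_l.
\end{equation}

\subsection{Embeddings and the trace}\label{sec:trace}
Let $f_l\in S_{d_l}$ with $d_l>0$ for $l=1,\dots,n$, and assume that $S/(f_1,\dots,f_n)$ has finite dimension. By induction on the degree, homogeneous polynomials representing a basis of this quotient generate $S$ as a module over $P=\K[f_1,\dots,f_n]$. Thus $S$ is finite over $P$, and a comparison of transcendence degrees shows that the $f_l$ are algebraically independent. We identify $P$ with $\K[t_1,\dots,t_n]\subseteq F$ by setting $f_l=t_l$.

Let $\Sigma$ be the set of embeddings $\sigma\colon\Frac S\to F$ that are the identity on $P$. The extension $\Frac S/\Frac P$ is finite and separable, and $F$ is algebraically closed. Hence $\Sigma$ is finite and nonempty, and the trace of the extension is the $P$-linear map
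$$
\Tr(g)=\sum_{\sigma\in\Sigma}\sigma(g).
$$
For $g\in S$, the element $\Tr(g)\in\Frac P$ is integral over the polynomial ring $P$, so it lies in $P$. Moreover,
\begin{equation}\label{eq:trace}
\Tr(S_m)\subseteq P\cap S_m.
\end{equation}
Indeed, the automorphism $x_i\mapsto 2^{w_i}x_i$ of $S$ maps $P$ onto itself, so it commutes with the trace, and $S_m$ is its eigenspace for the eigenvalue $2^m$.

Finally, for $g\in S$ we put
$$
v(g)=\min_{\sigma\in\Sigma}\ord\sigma(g)\in\Q^n\cup\{\infty\}.
$$
Then $v(g)=\infty$ only for $g=0$, and
\begin{equation}\label{eq:v}
v(gh)\geq v(g)+v(h),\qquad v(g+h)\geq\min\{v(g),v(h)\}.
\end{equation}

\section{Proof of the main result}
We begin by removing the variables whose weight exceeds half the degree of $f$. This step is classical. It goes back to Saito \cite{Sai}, and versions of it appear in \cite[Lemma 3.1]{CLYZ} and \cite[Lemma 2.1]{Ma1}.

\begin{lem}\label{lem:splitting}
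Let $f\in S_d$ satisfy $0<\dim_\K S/J_f<\infty$. If some weight exceeds $d/2$, then $S/J_f$ is isomorphic, as a graded algebra, to the Jacobian algebra of a weighted homogeneous polynomial in $n-2$ of the variables.
\end{lem}

\begin{proof}
Say $w_1>d/2$. Then $f=x_1a+b$ with $a,b\in\K[x_2,\dots,x_n]$ weighted homogeneous. The graded ideal $J_f$ is proper and contains $S_m$ for large $m$. In particular it contains a power of $x_1$, so a monomial $x_1^j$ with $j\geq1$ occurs in some $\partial f/\partial x_k$. As $a$ and $b$ do not involve $x_1$, this forces $k\neq1$ and $j=1$, and the monomial $x_k$ occurs in $a$. Say $k=2$. By homogeneity, $a=cx_2+a'(x_3,\dots,x_n)$ with $c\in\K\setminus\{0\}$.

We may therefore use $a$ as a coordinate in place of $x_2$. This preserves the grading and, by the chain rule, the ideal $J_f$. In the new coordinates $f=x_1x_2+b(x_2,\dots,x_n)$, and
$$
J_f=\Big(x_2,\ x_1+\frac{\partial b}{\partial x_2},\ \frac{\partial b}{\partial x_3},\dots,\frac{\partial b}{\partial x_n}\Big).
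$$
The first two generators eliminate $x_2$ and $x_1$. Hence $S/J_f\cong\K[x_3,\dots,x_n]/J_h$ as graded algebras, where $h=b(0,x_3,\dots,x_n)$.
\end{proof}

The main step is the next proposition, in which the $f_l$ need not be partial derivatives.

\begin{prop}\label{prop:main}
Let $J=(f_1,\dots,f_n)$ with $f_l\in S_{d_l}$ and $\dim_\K S/J<\infty$. If $d_l\geq w_i$ for all $i$ and $l$, then every derivation of $S/J$ of negative weight is zero.
\end{prop}

\begin{rem}\label{rem:credit}
As a statement, Proposition \ref{prop:main} is contained in \cite[Main Theorem A]{Ma2}. There the relations are arranged by degree, and a Frobenius power of the coefficient vector of the derivation is divided successively by powers of $f_1,f_2,\dots$ in the possibly nonreduced rings $S/(f_1,\dots,f_j)$. Our lexicographic order is modelled on these divisions. The point added here is inequality \eqref{eq:small}: when $d_l\geq w_i$ for all $i$ and $l$, the successive orders of vanishing add up to less than $1$. This makes both the Frobenius map and the intermediate rings unnecessary.
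\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Number the $f_l$ so that $d_1\leq\dots\leq d_n$, and use the notation of Subsection \ref{sec:trace}. Suppose that $S/J$ has a nonzero derivation of negative weight, and let $D$ be a lift of it. Not all $D(x_i)$ vanish, so we can define
$$
\alpha=\min_i v\big(D(x_i)\big)\in\Q^n.
$$
A polynomial $D(x_i)$ attaining this minimum has degree less than $w_i\leq d_1$. By Lemma \ref{lem:order}(1) below, all $\alpha_j$ are nonnegative and $\sum_j d_j\alpha_j<d_1$. Hence
\begin{equation}\label{eq:small}
\alpha_1+\dots+\alpha_n<1.
\end{equation}

We claim that
\begin{equation}\label{eq:gain}
v\big(D(f_l)\big)-e_l>\alpha\qquad\text{for } l=1,\dots,n.
\end{equation}
This is clear if $D(f_l)=0$. Otherwise put $\beta=v(D(f_l))$. We have $D(f_l)=\sum_i(\partial f_l/\partial x_i)D(x_i)$, and $v(\partial f_l/\partial x_i)\geq0$ by Lemma \ref{lem:order}(1). So \eqref{eq:v} gives $\beta\geq\alpha$. On the other hand, $D(f_l)$ is a homogeneous element of $J$ of degree less than $d_l$, so it lies in $(f_1,\dots,f_{l-1})$. Lemma \ref{lem:order}(2) and \eqref{eq:small} now give
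$$
\beta_1+\dots+\beta_{l-1}\geq 1>\alpha_1+\dots+\alpha_{l-1}.
$$
Thus the first nonzero entry of $\beta-\alpha$ comes before the $l$-th place, and it is positive because $\beta\geq\alpha$. Subtracting $e_l$ changes neither this entry nor the earlier ones, which proves \eqref{eq:gain}.

Fix $\sigma\in\Sigma$ and put $y_i=\sigma(x_i)$, so that $f_l(y_1,\dots,y_n)=t_l$ for all $l$. Differentiating these equations with respect to $t_1,\dots,t_n$ shows that the square matrix $(\partial y_i/\partial t_l)_{i,l}$ is the inverse of $(\sigma(\partial f_l/\partial x_i))_{l,i}$. The latter sends the column $(\sigma(D(x_i)))_i$ to the column $(\sigma(D(f_l)))_l$. Therefore
\begin{equation}\label{eq:chain}
\sigma\big(D(x_i)\big)=\sum_{l=1}^n\sigma\big(D(f_l)\big)\,\frac{\partial y_i}{\partial t_l}.
\end{equation}
By Lemma \ref{lem:order}(1) we have $\ord y_i\geq v(x_i)\geq0$, so $\ord(\partial y_i/\partial t_l)\geq-e_l$ by \eqref{eq:diff}. In view of \eqref{eq:gain}, every term on the right of \eqref{eq:chain} has order greater than $\alpha$. Hence $\ord\sigma(D(x_i))>\alpha$ for all $i$ and all $\sigma\in\Sigma$. This contradicts the definition of $\alpha$.
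\end{proof}

It remains to prove the two properties of $v$ used above. They come from the familiar principle, underlying the Newton polygon, that the least order of a set of conjugates can be read off from their symmetric functions.

\begin{lem}\label{lem:order}
In the setting of Subsection \ref{sec:trace}, let $0\neq g\in S_m$ and $\gamma=v(g)$.
\begin{enumerate}
\item[\textup{(1)}] All $\gamma_j$ are nonnegative, and $d_1\gamma_1+\dots+d_n\gamma_n=m$.
\item[\textup{(2)}] If $g\in(f_1,\dots,f_r)$, then $\gamma_1+\dots+\gamma_r\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\sigma\in\Sigma$, write $\sigma(g)=c_\sigma t^\gamma+(\text{terms with larger exponent})$. The constants $c_\sigma\in\overline\K$ are not all zero. Hence $\sum_\sigma c_\sigma^k\neq0$ for some $k\geq1$, since otherwise Newton's identities would give $\prod_\sigma(T-c_\sigma)=T^{|\Sigma|}$. This power sum is the coefficient of $t^{k\gamma}$ in $\sum_\sigma\sigma(g)^k=\Tr(g^k)$. So the monomial $t^{k\gamma}$ occurs in $\Tr(g^k)$.

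By \eqref{eq:trace}, $\Tr(g^k)$ is a polynomial in $t_1,\dots,t_n$, weighted homogeneous of degree $km$ for the weights $d_1,\dots,d_n$. This proves (1).

If $g\in(f_1,\dots,f_r)$, then $g^k\in(f_1,\dots,f_r)^k$. As the trace is $P$-linear and maps $S$ into $P$, it follows that $\Tr(g^k)$ lies in the monomial ideal $(t_1,\dots,t_r)^k$ of $P$. Thus $k\gamma_1+\dots+k\gamma_r\geq k$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
We argue by induction on $n$. If $n=0$ or $A=0$, then $A$ has no nonzero derivation at all. Otherwise, let $f\in S_d$. If some weight exceeds $d/2$, we conclude by Lemma \ref{lem:splitting} and the induction hypothesis. If none does, then $\partial f/\partial x_l\in S_{d-w_l}$ with $d-w_l\geq d/2\geq w_i$ for all $i$ and $l$, and Proposition \ref{prop:main} applies to $J=J_f$.
\end{proof}

\begin{thebibliography}{CLYZ}

\bibitem[CLYZ]{CLYZ} B. Chen, Z. Liu, S. S.-T. Yau and H. Zuo, \emph{Non-existence of negative weight derivations on Jacobian algebras}, arXiv:2610.25615 (2026).

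\bibitem[CY]{CY} B. Chen and S. S.-T. Yau, \emph{On non-existence of negative weight derivations on moduli algebras: Yau conjecture}, \url{https://jag.math.tsinghua.edu.cn/Publications/PureMath/475.pdf}.

\bibitem[Che]{Che} H. Chen, \emph{On negative weight derivations of the moduli algebras of weighted homogeneous hypersurface singularities}, Math. Ann. \textbf{303} (1995), 95--107.

\bibitem[CXY]{CXY} H. Chen, Y.-J. Xu and S. S.-T. Yau, \emph{Nonexistence of negative weight derivation of moduli algebras of weighted homogeneous singularities}, J. Algebra \textbf{172} (1995), 243--254.

\bibitem[CYZ]{CYZ} H. Chen, S. S.-T. Yau and H. Zuo, \emph{Non-existence of negative weight derivations on positively graded Artinian algebras}, Trans. Amer. Math. Soc. \textbf{372} (2019), 2493--2535.

\bibitem[Eis]{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

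\bibitem[FHT]{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Graduate Texts in Mathematics 205, Springer, 2001.

\bibitem[Ma1]{Ma1} G. Ma, \emph{Non-existence of negative weight derivations of the moduli algebras of isolated weighted homogeneous hypersurface singularities}, arXiv:2610.25177 (2026).

\bibitem[Ma2]{Ma2} G. Ma, \emph{The Halperin conjecture and negative derivations of weighted Artinian complete intersection algebras}, arXiv:2612.21004 (2026).

\bibitem[MY]{MY} J. N. Mather and S. S.-T. Yau, \emph{Classification of isolated hypersurface singularities by their moduli algebras}, Invent. Math. \textbf{69} (1982), 243--251.

\bibitem[Sai]{Sai} K. Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. \textbf{14} (1971), 123--142.

\bibitem[XY]{XY} Y.-J. Xu and S. S.-T. Yau, \emph{Micro-local characterization of quasi-homogeneous singularities}, Amer. J. Math. \textbf{118} (1996), 389--399.

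\bibitem[YZ]{YZ} S. S.-T. Yau and H. Zuo, \emph{Derivations of the moduli algebras of weighted homogeneous hypersurface singularities}, J. Algebra \textbf{457} (2016), 18--25.

\end{thebibliography}

\end{document}
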